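# A short proof of the integral test for polarity of points of Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hakiki, Lee and Xiao recently determined when points are polar for a strongly locally nondeterministic Gaussian field $X:\mathbb R^N\to\mathbb R^d$ with stationary increments of size $\sigma(r)=r^H(\log(1/r))^\gamma$. The condition is $\int_{0+}r^{N-1}\sigma(r)^{-d}\,dr=\infty$. We give a short proof that replaces their sojourn-time estimates and random coverings by one quadratic inequality for the volume of the range. The proof works for every regularly varying $\sigma$ of index $H\in(0,1)$, and so also proves their conjecture. It gives the probability of hitting a small ball up to constant factors.

## 1. Introduction

Let $X=(X_1,\dots,X_d)$ be a continuous centered Gaussian field on $\mathbb R^N$ with $X(0)=0$, stationary increments and i.i.d. coordinates. Write $Z=X_1$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb P)$. Let $\sigma:[0,\delta]\to[0,\infty)$ be continuous, nondecreasing, positive on $(0,\delta]$, and regularly varying at $0$ with index $H\in(0,1)$. We make the following assumptions, with constants $c_1,c_2>0$.

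**(A1)** There is a symmetric measure $m$ on $\mathbb R^N\setminus\{0\}$, with $\int\min(1,|\xi|^2)\,dm<\infty$, such that
$$\mathbb E[Z(s)Z(t)]=\int(e^{is\cdot\xi}-1)(e^{-it\cdot\xi}-1)\,m(d\xi).$$
Moreover, $\|Z(t)-Z(s)\|\le c_1\sigma(|t-s|)$ whenever $|t-s|\le\delta$.

**(A2)** For all $t\in\mathbb R^N$ and $0<r\le\min(|t|,\delta)$,
$$\operatorname{Var}\big(Z(t)\mid Z(s):r\le|s-t|\le\delta\big)\ge c_2\,\sigma(r)^2 .$$

These are Assumptions 1.1 and 1.3 of [HLX]. Their Assumption 1.2, that $\|Z(t)\|>0$ for $t\ne0$, follows from (A2). A point $z\in\mathbb R^d$ is *polar* if almost surely $X(t)\ne z$ for all $t\ne0$.

### Previous results

The question is whether polarity is equivalent to
$$\int_0^\delta\frac{r^{N-1}}{\sigma(r)^d}\,dr=\infty. \tag{1}$$
The difficult case is the critical dimension $d=N/H$.

For fractional Brownian motion, Dalang, Mueller and Xiao [DMX] proved polarity in this dimension, building on Talagrand's covering arguments [T1, T2]. For $N=1$ and $H\le1/2$, Mueller and Wu [MW] gave a simple proof that uses exact scaling, a Markovian representation and an argument of Lévy [L].

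The best result under (A1) and (A2) is due to Hakiki, Lee and Xiao [HLX, Theorem 1.6]:

1. If some point is polar, then (1) holds.
2. If $\sigma(r)=r^H(\log(1/r))^\gamma$ and (1) holds, then every point is polar.

For this $\sigma$, condition (1) means that $d>N/H$, or that $d=N/H$ and $\gamma\le1/d$. They conjectured that the second statement holds for general $\sigma$ [HLX, Conjecture 1.7]. They also gave a more restrictive sufficient condition that does not require (A2) [HLX, Theorem 1.4].

Their proof of the critical case uses two-sided bounds on high moments of sojourn times, the Gaussian correlation inequality, a decomposition into independent frequency bands, and a two-stage Vitali covering.

### What is new

For $\varepsilon\ge0$ put
$$G(\varepsilon)=\int_0^\delta\frac{r^{N-1}}{\max(\sigma(r),\varepsilon)^d}\,dr ,$$
so that (1) reads $G(0)=\infty$. All cubes below are compact, nondegenerate and parallel to the axes.

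**Theorem.** *Assume* (A1) *and* (A2). *If* (1) *holds, every point is polar. If* (1) *fails, no point is polar. More precisely, for every cube $I\subset\mathbb R^N\setminus\{0\}$ and every $z\in\mathbb R^d$ there are $c,C,\varepsilon_0>0$ such that*
$$\frac{c}{G(\varepsilon)}\le\mathbb P\{\operatorname{dist}(z,X(I))\le\varepsilon\}\le\frac{C}{G(\varepsilon)}\qquad(0<\varepsilon\le\varepsilon_0). \tag{2}$$

This contains both parts of [HLX, Theorem 1.6] and proves [HLX, Conjecture 1.7]. For fractional Brownian motion in the critical dimension, it shows that the probability in (2) has order $1/\log(1/\varepsilon)$. The proof uses none of the four tools listed above, and it treats all $N$, $d$ and $\sigma$ at once.

### The idea

We make quantitative Lévy's proof [L] that planar Brownian motion has zero area. Let $f(r)$ be the typical volume of the image of a cube of side $r$. Cut a cube of side $Mr$ into $M^N$ cubes of side $r$, where $M$ is a large constant. The images of two distant subcubes are displaced from each other at random, in a region of volume about $\sigma(r)^d$. They should therefore overlap in volume about $f(r)^2/\sigma(r)^d$, which suggests
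$$f(Mr)\le M^Nf(r)-c\,f(r)^2/\sigma(r)^d .$$
Taking reciprocals and summing over scales, as one does for the survival probability of a critical branching process, produces the integral (1).

The obstacle is that the two volumes are dependent, so they might seldom be large together. We avoid it by defining $f$ as an $L^2$ norm. If the two volumes differ, we gain from the strict convexity of $L^2$. If they are close, we gain from the overlap.

## 2. Three standard facts

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $N$, $d$ and the data in (A1) and (A2). Fix $0<\kappa<\min(H,1-H)$.

First, Potter's bounds [BGT, Theorem 1.5.6], together with the continuity and positivity of $\sigma$, give
$$c\,\theta^{1-\kappa}\le\frac{\sigma(\theta r)}{\sigma(r)}\le C\theta^{\kappa}\qquad(0<\theta\le1,\ 0<r\le\delta). \tag{3}$$
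This is our only use of regular variation.

Second, the average of $1-\cos(t\cdot\xi)$ over the ball $|t|\le R$ is at least $c\min(1,R^2|\xi|^2)$. Averaging the identity $\|Z(t)\|^2=2\int(1-\cos (t\cdot\xi))\,dm$ therefore gives
$$\int\min(1,R^2|\xi|^2)\,m(d\xi)\le C\sigma(R)^2\qquad(0<R\le\delta). \tag{4}$$

Third, let $\|W\|_{\psi_2}=\inf\{a>0:\mathbb E\,e^{W^2/a^2}\le2\}$ be the subgaussian norm. Suppose that $W$ is a continuous centered Gaussian process on $[0,1]^N$ with $\|W(x)-W(y)\|\le|x-y|^\kappa$. Dudley's inequality [V, Theorem 8.1.6] shows that $\sup_{x,y}|W(x)-W(y)|$ has subgaussian norm at most $C(N,\kappa)$. By (A1) and (3), this applies to each coordinate of $x\mapsto X(rx)/(C\sigma(r))$. Hence
$$\|\operatorname{diam}X(Q)\|_{\psi_2}\le C\sigma(r)\quad\text{for every cube $Q$ of side } r\le r_0:=\frac{\delta}{2\sqrt N}. \tag{5}$$

## 3. Increments on small cubes say little about $X(t)$

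For a function or measure $\nu$ with compact support, write $\widehat\nu(\zeta)=\int e^{i\zeta\cdot x}\,\nu(dx)$. This is an entire function of $\zeta\in\mathbb C^N$. Call a real signed measure *balanced* if it has finite support and total mass zero.

The first lemma is the division argument familiar from the Malgrange–Ehrenpreis theorem (see [R, Chapter 8]).

**Lemma 1.** *Let $\mathcal K$ be a set of continuous functions on $\mathbb R^N$ that vanish outside the unit ball. Suppose that $\mathcal K$ is compact in the supremum norm and $0\notin\mathcal K$. Then there is $C=C(\mathcal K)$ such that, for every $h\in\mathcal K$ and every balanced $\nu$ on $[0,1]^N$,*
$$|\widehat\nu(\xi)|\le C\,|\xi|\,\|h*\nu\|_\infty\qquad(\xi\in\mathbb R^N,\ |\xi|\le1).$$

*Proof.* Let $h\in\mathcal K$, and let $\zeta\in\mathbb C^N$ with $|\zeta|\le1$. Since $\widehat h\not\equiv0$, there is $w\in\mathbb C^N$ such that the entire function $z\mapsto\widehat h(\zeta+zw)$ is not identically zero. Its zeros are isolated, so after rescaling $w$ it has none on the circle $|z|=1$.

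The quantity $\min_{|z|=1}|\widehat h(\zeta+zw)|$ is continuous in $(h,\zeta)$. By compactness, there are $c,C$ such that every pair $(h,\zeta)$ admits a $w$ with $|w|\le C$ for which this minimum is at least $c$.

Now $\widehat h\,\widehat\nu=\widehat{h*\nu}$, and $h*\nu$ is supported in a fixed ball. The maximum principle gives
$$|\widehat\nu(\zeta)|\le\max_{|z|=1}|\widehat\nu(\zeta+zw)|\le c^{-1}\max_{|z|=1}\big|\widehat{h*\nu}(\zeta+zw)\big|\le C\|h*\nu\|_\infty .$$
This holds for all complex $|\zeta|\le1$, and $\widehat\nu(0)=0$. Apply the Schwarz lemma to $z\mapsto\widehat\nu(z\xi/|\xi|)$. ∎

**Lemma 2.** *Let $Q,Q'$ be cubes of side $r$ with $\operatorname{diam}(Q\cup Q')\le\delta/2$. Suppose that $Q=Q'$ or $\operatorname{dist}(Q,Q')>2r$. Let $\mathcal F$ be the $\sigma$-field generated by the increments $X(s)-X(s')$ with $s,s'$ both in $Q$ or both in $Q'$. Then, for all $t\in\mathbb R^N$ and $r\le R\le\delta$,*
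$$\big\|\mathbb E[Z(t)\mid\mathcal F]\big\|\le C\big((r/R)^\kappa\|Z(t)\|+\sigma(R)\big).$$

*Proof.* Consider the variables $U=\int Z\,d\mu$, where $\mu=\mu_1+\mu_2$ and $\mu_1,\mu_2$ are balanced measures on $Q,Q'$ respectively. If $Q=Q'$, take $\mu_2=0$. Since the coordinates of $X$ are independent and Gaussian, $\mathbb E[Z(t)\mid\mathcal F]$ is the orthogonal projection of $Z(t)$ onto the closure of the space of these $U$. It therefore suffices to bound $|\mathbb E[UZ(t)]|$ when $\|U\|\le1$.

*Step 1: a bump function.* Fix $t_*$ with $|t_*|=\delta$, and put
$$\eta=Z(t_*)-\mathbb E\big[Z(t_*)\mid Z(s):r\le|s-t_*|\le\delta\big],\qquad \varphi(x)=\frac{\mathbb E[\eta\,Z(t_*-x)]}{\|\eta\|^2}.$$
By (A2), $\|\eta\|\ge c\sigma(r)$. By orthogonality, $\varphi(0)=1$ and $\varphi(x)=0$ for $r\le|x|\le\delta$. The Cauchy–Schwarz inequality and stationarity of increments give, for every $x$,
$$|(\varphi*\mu)(x)|\le\frac{\big\|\int Z(t_*-x+s)\,\mu(ds)\big\|}{\|\eta\|}=\frac{\|U\|}{\|\eta\|}\le\frac C{\sigma(r)}. \tag{6}$$

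Let $\varphi_0=\varphi\,\mathbf 1_{\{|x|\le r\}}$ and $h(x)=\varphi_0(rx)$. Then $h(0)=1$, and $h(x)=0$ for $|x|\ge1$. By Cauchy–Schwarz, (A1) and (3),
$$|h(x)-h(y)|\le C\,\frac{\sigma(r|x-y|)}{\sigma(r)}\le C|x-y|^\kappa\qquad(|x|,|y|\le1).$$
By the Arzelà–Ascoli theorem, $h$ lies in a set $\mathcal K$ as in Lemma 1 that does not depend on $r$.

*Step 2: $\widehat\mu$ is small at low frequencies.* If $\operatorname{dist}(x,Q)>r$, then $(\varphi_0*\mu_1)(x)=0$. If $\operatorname{dist}(x,Q)\le r$, then $x$ is within distance $\delta$ of every point of $Q\cup Q'$, and at distance more than $r$ from the support of $\mu_2$. In that case $(\varphi_0*\mu_1)(x)=(\varphi*\mu)(x)$.

So (6) gives $\|\varphi_0*\mu_1\|_\infty\le C/\sigma(r)$, and the same bound holds for $\mu_2$. Rescale each cube to $[0,1]^N$, apply Lemma 1 to each of the two measures, and add. This gives
$$|\widehat\mu(\xi)|\le\frac{C\,r|\xi|}{\sigma(r)}\qquad(|\xi|\le1/r). \tag{7}$$

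*Step 3: the covariance.* By (A1),
$$\mathbb E[UZ(t)]=\int\widehat\mu(\xi)\,(e^{-it\cdot\xi}-1)\,m(d\xi),\qquad\int|\widehat\mu|^2\,dm=\|U\|^2\le1 .$$
Split the first integral at $|\xi|=1/R$ and apply Cauchy–Schwarz to each part. By (7) and (4),
$$\begin{aligned}|\mathbb E[UZ(t)]|&\le\|Z(t)\|\Big(\int_{|\xi|\le1/R}|\widehat\mu|^2\,dm\Big)^{1/2}+2\,m\{|\xi|>1/R\}^{1/2}\\ &\le C\,\frac{r\,\sigma(R)}{R\,\sigma(r)}\,\|Z(t)\|+C\sigma(R).\end{aligned}$$
Finally, $r\sigma(R)/(R\sigma(r))\le C(r/R)^\kappa$ by (3). ∎

## 4. The overlap inequality

Let $\lambda$ be Lebesgue measure on $\mathbb R^d$, and let $A^\varepsilon$ be the closed $\varepsilon$-neighborhood of a set $A$. For $\varepsilon>0$ and $0<r\le r_0$, define
$$f_\varepsilon(r)=\big\|\lambda\big(X([0,r]^N)^\varepsilon\big)\big\| .$$
This number is positive, and it is finite by (5). By stationarity of increments, every cube of side $r$ gives the same value.

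**Proposition 3.** *There are an integer $M\ge5$ and a constant $c>0$ such that, whenever $Mr\le r_0$ and $0<\varepsilon\le\sigma(r)$,*
$$f_\varepsilon(Mr)\le M^Nf_\varepsilon(r)-c\,\frac{f_\varepsilon(r)^2}{\sigma(r)^d}. \tag{8}$$

*Proof.* Write $f=f_\varepsilon(r)$. Cut $[0,Mr]^N$ into $M^N$ cubes of side $r$. Two of them are $Q=[0,r]^N$ and $Q'=Q+v$, where $v=((M-1)r,0,\dots,0)$. They satisfy the hypotheses of Lemma 2. Let $\mathcal F$ be as in that lemma, and put
$$A=X(Q)^\varepsilon,\qquad A'=\big(X(Q')-X(v)\big)^\varepsilon,$$
$$V=\lambda(A),\qquad V'=\lambda(A'),\qquad S=V+V'.$$
All of these are $\mathcal F$-measurable, and $\|V\|=\|V'\|=f$.

The sets $X(Q)^\varepsilon$ and $X(Q')^\varepsilon$ overlap in volume $O=\lambda\big(A\cap(A'+X(v))\big)$, so their union has volume $S-O$. Subadditivity of volume and the triangle inequality give
$$f_\varepsilon(Mr)\le(M^N-2)f+\|S-O\|. \tag{9}$$

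*Step 1: choice of $M$.* Until $M$ is fixed, constants do not depend on it. Given $\mathcal F$, the vector $X(v)$ is Gaussian with mean $Y=\mathbb E[X(v)\mid\mathcal F]$ and covariance $\tau^2\,\mathrm{Id}$, where
$$\tau^2=\|Z(v)\|^2-\|Y_1\|^2 .$$
The coordinates of $Y$ are i.i.d. centered Gaussians. By (A1), (A2) and (3),
$$c\,\sigma(Mr)\le\|Z(v)\|\le C\sigma(Mr).$$
Lemma 2 with $R=\sqrt M\,r$, together with (3), gives $\|Y_1\|\le CM^{-\kappa/2}\sigma(Mr)$.

Define the $\mathcal F$-measurable variable
$$D=\operatorname{diam}X(Q)+\operatorname{diam}X(Q')+2\varepsilon+|Y| .$$
By (5) and (3),
$$\|D\|_{\psi_2}\le C\sigma(r)+C\|Y_1\|\le CM^{-\kappa/2}\sigma(Mr).$$
For all large $M$ we have $\tau\ge c\sigma(Mr)$. We can therefore fix $M$, independently of $r$ and $\varepsilon$, so that $\|D\|_{\psi_2}\le\tau$. Then $\mathbb E\,e^{D^2/\tau^2}\le2$. With $M$ fixed, $\tau\le C\sigma(r)$, and so
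$$\Lambda:=(2\pi\tau^2)^{d/2}e^{D^2/(2\tau^2)}\qquad\text{satisfies}\qquad\|\Lambda\|\le C\sigma(r)^d. \tag{10}$$

*Step 2: the expected overlap.* Let $g$ be the conditional density of $X(v)$ given $\mathcal F$. Both $X(Q)$ and $X(Q')-X(v)$ contain $0$. Hence, for $x\in A$ and $y\in A'$, we have $|x-y-Y|\le D$, and so $g(x-y)\ge1/\Lambda$. By Fubini's theorem,
$$\mathbb E[O\mid\mathcal F]=\int_A\int_{A'}g(x-y)\,dy\,dx\ge\frac{VV'}\Lambda. \tag{11}$$
Since $\int g=1$, integrating the bound $g(x-y)\ge1/\Lambda$ in only one variable shows that $V\le\Lambda$ and $V'\le\Lambda$. In particular, $S/(4\Lambda)\le1$.

*Step 3: convexity.* Since $0\le O\le S$, we have $(S-O)^2\le S^2-SO$. The parallelogram law gives $\mathbb ES^2=4f^2-\mathbb E(V-V')^2$. Using (11), and then $S/(4\Lambda)\le1$, we obtain
$$\begin{aligned}\|S-O\|^2&\le4f^2-\mathbb E\Big[(V-V')^2+\frac{S\,VV'}\Lambda\Big]\\ &\le4f^2-\mathbb E\Big[\frac S{4\Lambda}\big((V-V')^2+4VV'\big)\Big]=4f^2-\frac14\,\mathbb E\frac{S^3}\Lambda .\end{aligned}$$
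By Hölder's inequality,
$$f^2\le\mathbb ES^2\le\big(\mathbb E[S^3/\Lambda]\big)^{2/3}\big(\mathbb E\Lambda^2\big)^{1/3}.$$
Thus $\mathbb E[S^3/\Lambda]\ge f^3/\|\Lambda\|$, and
$$\|S-O\|\le2f\Big(1-\frac f{16\|\Lambda\|}\Big)^{1/2}\le2f-\frac{f^2}{16\|\Lambda\|}.$$
Together with (9) and (10), this proves (8). ∎

## 5. Proof of the Theorem

**The volume of the range.** Let $r_k=r_0M^{-k}$ and $\varepsilon_0=\sigma(r_1)$. Given $0<\varepsilon\le\varepsilon_0$, let $n\ge1$ be the last index with $\sigma(r_n)\ge\varepsilon$. Put
$$u_k=\frac{f_\varepsilon(r_k)}{r_k^N},\qquad a_k=\frac{r_k^N}{\sigma(r_k)^d}.$$
For $1\le k\le n$, inequality (8) gives $0<u_{k-1}\le u_k-c\,a_ku_k^2$. Hence
$$\frac1{u_{k-1}}-\frac1{u_k}\ge\frac{u_k-u_{k-1}}{u_k^2}\ge c\,a_k .$$
Summing over $k$ yields $1/u_0\ge c\sum_{k=1}^na_k$.

In the integral defining $G(\varepsilon)$, the interval $[r_1,\delta]$ contributes at most $Ca_1$. For $2\le k\le n$, the interval $[r_k,r_{k-1}]$ contributes at most $Ca_k$. The interval $[0,r_n]$ contributes at most $r_n^N/\varepsilon^d\le Ca_n$, because $\varepsilon>\sigma(r_{n+1})\ge c\sigma(r_n)$. So $G(\varepsilon)\le C\sum_{k=1}^na_k$, and we conclude that
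$$f_\varepsilon(r_0)\le\frac C{G(\varepsilon)}\qquad(0<\varepsilon\le\varepsilon_0). \tag{12}$$

**The upper bound in (2).** As in [DMX], we pass from volume to a fixed point by integrating out one Gaussian vector. Fix $t\in I$. Let $Q$ be the cube of side $r\le r_0$ centered at $t$, and apply Lemma 2 with $Q'=Q$. Since $\|Z(t)\|>0$, we can choose first $R$ and then $r$ so small that
$$\big\|\mathbb E[Z(t)\mid\mathcal F]\big\|\le\tfrac12\|Z(t)\| .$$
The conditional density of $X(t)$ given $\mathcal F$ is then at most $\|Z(t)\|^{-d}$. The set $A=(X(Q)-X(t))^\varepsilon$ is $\mathcal F$-measurable, so
$$\mathbb P\{\operatorname{dist}(z,X(Q))\le\varepsilon\}=\mathbb P\{z-X(t)\in A\}\le\frac{\mathbb E\lambda(A)}{\|Z(t)\|^d}\le\frac{f_\varepsilon(r_0)}{\|Z(t)\|^d}.$$
The cube $Q$ does not depend on $\varepsilon$, and finitely many such cubes cover $I$. The upper bound now follows from (12).

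**The lower bound in (2).** This is the standard second moment argument. Constants may now depend on $I$ and $z$. Take a cube $J\subset I$ of diameter at most $\min(\delta,\operatorname{dist}(0,I))$, and let
$$T=\int_J\mathbf 1\{|X(t)-z|\le\varepsilon\}\,dt .$$
On $J$, the variance of $Z(t)$ is bounded above and away from zero. So $\mathbb P\{|X(t)-z|\le\varepsilon\}$ lies between $c\varepsilon^d$ and $C\varepsilon^d$, and $\mathbb ET\ge c\varepsilon^d$.

For distinct $s,t\in J$, assumption (A2) with $r=|t-s|$ gives $\operatorname{Var}(Z(t)\mid Z(s))\ge c_2\sigma(|t-s|)^2$. Therefore
$$\mathbb P\{|X(s)-z|\le\varepsilon,\ |X(t)-z|\le\varepsilon\}\le C\varepsilon^d\min\Big(1,\frac{\varepsilon^d}{\sigma(|t-s|)^d}\Big).$$
Integrating in polar coordinates gives $\mathbb ET^2\le C\varepsilon^{2d}G(\varepsilon)$. By Cauchy–Schwarz,
$$\mathbb P\{\operatorname{dist}(z,X(I))\le\varepsilon\}\ge\mathbb P\{T>0\}\ge\frac{(\mathbb ET)^2}{\mathbb ET^2}\ge\frac c{G(\varepsilon)} .$$

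**Polarity.** Let $\varepsilon\downarrow0$ in (2). Since $X(I)$ is compact, the probability decreases to $\mathbb P\{z\in X(I)\}$. By monotone convergence, $G(\varepsilon)\uparrow G(0)$. Thus $\mathbb P\{z\in X(I)\}=0$ if and only if (1) holds. Countably many cubes $I\subset\mathbb R^N\setminus\{0\}$ cover $\mathbb R^N\setminus\{0\}$, so the Theorem follows. ∎

## 6. A remark on Hausdorff measure

The route to polarity in [HLX] passes through a bound on the Hausdorff measure of the range. For $\sigma(r)=r^H(\log(1/r))^\gamma$, $d=N/H$ and $\gamma\le1/d$, their Theorem 1.5 states that $X(I)$ almost surely has finite measure for the gauge
$$\varepsilon^d(\log(1/\varepsilon))^{1-\gamma d}\log\log\log(1/\varepsilon).$$

Our proof needs no such bound, but (12) yields one for every $\sigma$ and every cube $I$. A maximal family of disjoint $\varepsilon$-balls centered in $X(I)$ has at most $C\varepsilon^{-d}\lambda(X(I)^\varepsilon)$ members, and the doubled balls cover $X(I)$. Since $G$ is nonincreasing, (12) and Fatou's lemma show that $X(I)$ almost surely has finite Hausdorff measure for the gauge $\varepsilon^dG(\varepsilon)$.

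At the endpoint $\gamma=1/d$, this gauge is comparable to $\varepsilon^d\log\log(1/\varepsilon)$, which improves their bound. For $\gamma<1/d$, it is comparable to $\varepsilon^d(\log(1/\varepsilon))^{1-\gamma d}$. In that range their Hausdorff bound is stronger by the triple logarithm, which we do not recover and which plays no role in polarity.

## References

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.

[DMX] R. C. Dalang, C. Mueller and Y. Xiao, Polarity of points for Gaussian random fields, *Ann. Probab.* 45 (2017), 4700–4751.

[HLX] Y. Hakiki, C. Y. Lee and Y. Xiao, Polarity of points for Gaussian random fields in critical dimension, arXiv:2604.08129 (2026).

[L] P. Lévy, Le mouvement brownien plan, *Amer. J. Math.* 62 (1940), 487–550.

[MW] C. Mueller and Z. Wu, A connection between the stochastic heat equation and fractional Brownian motion, and a simple proof of a result of Talagrand, *Electron. Commun. Probab.* 14 (2009), 55–65. Erratum: 17 (2012), no. 8.

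[R] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[T1] M. Talagrand, Hausdorff measure of trajectories of multiparameter fractional Brownian motion, *Ann. Probab.* 23 (1995), 767–775.

[T2] M. Talagrand, Multiple points of trajectories of multiparameter fractional Brownian motion, *Probab. Theory Related Fields* 112 (1998), 545–563.

[V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
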